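\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Ol}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathfrak B}
\newcommand{\bP}{\mathbf P}
\newcommand{\E}{\mathrm E}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ct}{\overset{+}{\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Parametrices and global regularity for holonomic systems]{Parametrices and global regularity for holonomic systems in classes of ultradifferentiable functions}
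\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct parametrices in Bj\"orck's classes $\Sch_\omega$ and in their duals for all holonomic systems with polynomial coefficients in $\R^d$, with no assumption of ellipticity or hypoellipticity. Each system has finitely many rational slopes. For every weight $\omega$ that does not oscillate across them, the ranges are complemented, and the cohomology is finite dimensional and depends only on the position of $\omega$ among the slopes. We characterize global $\omega$-regularity, and show that it is equivalent to the existence of a left parametrix and, for small weights, to global regularity in the Schwartz class. Every nonzero holonomic Schwartz function has an exact rational Gelfand--Shilov index. Holonomicity is necessary if parametrices are required after every complex linear symplectic change of variables.
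\end{abstract}

\maketitle

\section{Introduction}

The \emph{global} theory of pseudodifferential operators, as presented by Shubin~\cite{Sh}, has the differential operators with polynomial coefficients in $\R^d$ as its model. One of its basic problems is to decide when such an operator $P$ is \emph{globally regular}, that is, when $u\in\Sch'$ and $Pu\in\Sch$ imply $u\in\Sch$. If the symbol is hypoelliptic, the calculus gives a parametrix and hence regularity. This condition is far from necessary. Nicola and Rodino~\cite{NR} characterized the regular ordinary differential operators under a separation condition on the roots of the symbol, and regarded a characterization in several variables as out of reach. Buzano and Oliaro~\cite{BO} treated second order operators in the plane that can be reduced to ordinary ones.

The same problem arises for ultradifferentiable functions. Prangoski~\cite{Pr} developed a global calculus of infinite order for classes defined by sequences, and parametrices in that calculus appear in \cite{CPP}. Asensio and Jornet~\cite{AJ} developed a calculus for the spaces $\Sch_\omega$ of Bj\"orck~\cite{Bj}, with weights in the sense of Braun, Meise and Taylor~\cite{BMT}, in order to study parametrices of hypoelliptic operators. Asensio~\cite{A} then constructed them. All these constructions need a hypoelliptic symbol. Some other $\omega$-regular operators, such as the twisted Laplacian, were obtained by Boiti, Jornet and Oliaro~\cite{BJO} through transforms of Wigner type. This leaves two natural questions. Does $\omega$-regularity always come from a parametrix? How does it depend on $\omega$, and how is it related to regularity in $\Sch$?

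Our aim is to answer both questions, in every dimension, for \emph{holonomic} systems. These are the analogue in several variables of ordinary differential equations. They include all nonzero ordinary differential operators, all Pfaffian systems with polynomial coefficients, and the hypergeometric systems. We impose no other condition on the symbols. To each holonomic system we attach finitely many rational numbers $\sigma$, its \emph{slopes}, and we consider all weights that satisfy, for each slope, either $t^\sigma=O(\omega(t))$ or $\omega(t)=o(t^\sigma)$. We prove the following.
\begin{enumerate}
\item[(i)] The system, together with its compatibility conditions, has a parametrix with remainder of finite rank, both in $\Sch_\omega$ and in $\Sch'_\omega$. Its cohomology in these spaces changes only when $\omega$ crosses a slope (Theorem~\ref{main}).
\item[(ii)] The system is $\omega$-regular if and only if it has a left parametrix with $\omega$-regularizing remainder, and if and only if one finite dimensional topological obstruction vanishes. Below the first slope, $\omega$-regularity is equivalent to regularity in $\Sch$ (Theorem~\ref{regular} and Corollary~\ref{small}).
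\item[(iii)] Every holonomic Schwartz function $u\neq0$ satisfies $|u(x)|+|\widehat u(x)|\le Ce^{-c|x|^\tau}$ for a rational $\tau>0$, and the estimate fails when $c$ is large (Theorem~\ref{decay}).
\item[(iv)] A system is holonomic if and only if all its complex linear symplectic transforms have left inverses in $\Sch$ modulo finite rank (Theorem~\ref{converse}).
\end{enumerate}
A nonconstant scalar operator in two or more variables is not holonomic, and we do not settle the regularity problem for it. We also do not claim that our parametrices belong to the calculus of \cite{AJ}.

Slopes are familiar in the local theory. In one variable they govern the results of Komatsu~\cite{Ko} and the Gevrey index theorems of Ramis~\cite{Ra}, and along a complex hypersurface they were studied by Laurent and Mebkhout~\cite{LM}. The finite dimension of the space of tempered solutions of a holonomic system is due to Bernstein and Kashiwara (see \cite{AGM}). Our main tool is the constructibility theorem of D'Agnolo and Kashiwara~\cite{DK}, which rests on the work of Kedlaya~\cite{Ke} and Mochizuki~\cite{Mo}. The way to apply it to distributions with a subanalytic exponential weight is taken from Kashiwara and Schapira~\cite{KS2}; finiteness for one such weight is a direct consequence of \cite{DK,KS2}. A general weight $\omega$ is not subanalytic, so that theory does not apply to $\Sch_\omega$. The new step is to apply it to the \emph{kernel} of the parametrix, after a Bargmann transform. This gives one kernel whose decay off the diagonal serves all the weights between two slopes at once.

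The paper has four more sections. Section~\ref{prelim} fixes the setting and translates it to spaces of entire functions. In Section~\ref{sheaves} we define the slopes and prove an invariance property of the cohomology. In Section~\ref{parametrices} we construct the parametrices. Section~\ref{regularity} contains the results on regularity and decay, the necessity of holonomicity, and examples. One of them is a system in the plane that is regular in some Gelfand--Shilov classes but not in $\Sch$.

\section{Preliminaries}\label{prelim}

For $z,w\in\C^d$ we write $z\cdot w=\sum z_jw_j$, $\jb z=(1+|z|^2)^{1/2}$ and $\Phi(z)=|z|^2/2$. Our weights include those of \cite{AJ,BMT}, and may be quasianalytic.

\begin{defin}
A weight is a continuous increasing function $\omega:[0,\infty[\to[0,\infty[$ such that
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)\le L(\omega(t)+1)$ for some $L\ge1$ and all $t\ge0$,
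\item[$(\beta')$] $\omega(t)=o(t^2)$ as $t\to\infty$,
\item[$(\gamma)$] $\log t=o(\omega(t))$ as $t\to\infty$.
\end{itemize}
We also admit the limit case $\omega_0(t)=\log(1+t)$, and we set $\omega_s(t)=t^s$ for $0<s<2$.
\end{defin}

With $\omega(z)=\omega(|z|)$, condition $(\alpha)$ gives
\begin{equation}\label{subadd}
\omega(z+w)\le L(\omega(z)+\omega(w)+1).
\end{equation}

\begin{defin}
The Fr\'echet space $\Sch_\omega$ consists of those $u\in\Sch(\R^d)$ for which $e^{\lambda\omega}D^\alpha u$ and $e^{\lambda\omega}D^\alpha\widehat u$ are bounded for all $\lambda>0$ and all $\alpha$. Its strong dual is $\Sch'_\omega$.
\end{defin}

Thus $\Sch_{\omega_0}=\Sch$, and $\Sch_{\omega_s}$ is the Gelfand--Shilov space of Beurling type and order $1/s$. We use the Bargmann transform
\[
\B u(z)=\pi^{-d/4}\int_{\R^d}e^{-(z\cdot z+x\cdot x)/2+\sqrt2\,z\cdot x}u(x)\,dx .
\]
Let $d\mu$ be $\pi^{-d}e^{-|w|^2}$ times the Lebesgue measure of $\C^d$, and let $e_w(z)=e^{z\cdot w}$. Then
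\begin{equation}\label{gauss}
|e_w(z)|=e^{\Phi(z)+\Phi(w)-|z-\bar w|^2/2}.
\end{equation}
For $\lambda\in\R$ we put $\|F\|_\lambda=\sup|F|e^{-\Phi+\lambda\omega}$.

\begin{lema}\label{bargmann}
The map $\B$ identifies $\Sch_\omega$ with the space of entire functions with $\|F\|_\lambda<\infty$ for all $\lambda$, and $\Sch'_\omega$ with the inductive limit of the Banach spaces of entire functions with $\|F\|_{-\lambda}<\infty$. The duality is
\[
\langle F,G\rangle=\int F(w)G(\bar w)\,d\mu(w),\qquad\mbox{and}\qquad F(z)=\langle F,e_z\rangle .
\]
The projection $\mathcal Ph(z)=\int e^{z\cdot\bar w}h(w)\,d\mu(w)$ satisfies $\|\mathcal Ph\|_\lambda\le C_\lambda\|h\|_{L\lambda}$ and $\|\mathcal Ph\|_{-L\lambda}\le C_\lambda\|h\|_{-\lambda}$ for measurable $h$ and $\lambda>0$.
\end{lema}

\begin{proof}
This is the known description by the short-time Fourier transform with Gaussian window \cite{GZ,DNV}. We recall why it holds for our weights. We have
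\[
|\B u(z)|e^{-\Phi(z)}\le C\int|u(x)|e^{-|x-\sqrt2\Re z|^2/2}\,dx,
\]
and an analogous bound with $\widehat u$ and $\Im z$. Hence the decay of $u$ and $\widehat u$ alone bounds $\|\B u\|_\lambda$. Conversely, $u=\int\B u(\bar w)\,\B^{-1}e_w\,d\mu(w)$ is a superposition of translated and modulated Gaussians, which gives the decay of all the derivatives of $u$ and $\widehat u$. Both steps use only \eqref{subadd} and the integrability of $e^{\lambda\omega(x)-|x|^2/4}$. The other statements follow in the same way from \eqref{gauss}.
\end{proof}

From now on we identify $u$ with $\B u$. By Montel's theorem, the bounded sets of $\Sch_\omega$ and $\Sch'_\omega$ are relatively compact. The operators $(x_j-\partial_{x_j})/\sqrt2$ and $(x_j+\partial_{x_j})/\sqrt2$ become $z_j$ and $\partial_j=\partial/\partial z_j$. So the algebra of differential operators with polynomial coefficients becomes the Weyl algebra $\A=\C[z,\partial]$, and transposition is the anti-automorphism with $z_j^t=\partial_j$ and $\partial_j^t=z_j$.

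We filter $\A$ by the total degree in $(z,\partial)$. The dimension of a finitely generated $\A$-module is that of its characteristic variety in $\C^{2d}$. It is at least $d$ if the module is not zero, and the module is \emph{holonomic} if it is at most $d$. The filtration by the order gives the same dimension. We refer to \cite{Bk} for the algebraic theory.

\begin{defin}
A system is a matrix $P\in\A^{n_1\times n_0}$. It is holonomic if the module $M_P=\A^{1\times n_0}/\A^{1\times n_1}P$ is holonomic. An ultradistribution $u$ is holonomic if the module $\A u$ is holonomic.

A complex $\bP$ is a family of matrices $P_k\in\A^{n_{k+1}\times n_k}$, $k\in\Z$, with $P_{k+1}P_k=0$ and only finitely many $n_k\ne0$. It is holonomic if the complex of left modules given by the maps $v\mapsto vP_k$ on row vectors has holonomic cohomology. For an $\A$-module $E$, we denote by $H^k(\bP,E)$ the cohomology of
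\[
\cdots\longrightarrow E^{n_{k-1}}\xrightarrow{P_{k-1}}E^{n_k}\xrightarrow{P_k}E^{n_{k+1}}\longrightarrow\cdots.
\]
\end{defin}

The algebra $\A$ is Noetherian, it has finite global dimension, and its finitely generated projective modules are stably free. Hence every holonomic system $P$ is the first matrix $P_0$ of a holonomic complex that resolves $M_P$. Then $H^0(\bP,E)$ is the space of solutions of $Pu=0$, and $H^1(\bP,E)$ is the obstruction to solving $Pu=f$ when $f$ satisfies the compatibility conditions $P_1f=0$. If $\bP$ and $\bP'$ are holonomic, so are the transposed complex $\bP^t$ and the external product $\bP\boxtimes\bP'$.

\begin{defin}
A system $P$ is $\omega$-regular if $u\in(\Sch'_\omega)^{n_0}$ and $Pu\in\Sch_\omega^{n_1}$ imply $u\in\Sch_\omega^{n_0}$. A left parametrix of $P$ is a continuous operator $T:(\Sch'_\omega)^{n_1}\to(\Sch'_\omega)^{n_0}$ which is also continuous from $\Sch_\omega^{n_1}$ to $\Sch_\omega^{n_0}$, and such that $I-TP$ is $\omega$-regularizing. As in \cite{AJ}, this means that $I-TP$ is continuous from $(\Sch'_\omega)^{n_0}$ to $\Sch_\omega^{n_0}$.
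\end{defin}

Let $\varphi$ be a continuous semialgebraic function on $\C^n$. We denote by $\Ol_\varphi$ the space of entire functions with $|F(z)|\le C\jb z^Ne^{\varphi(z)}$ for some $C$ and $N$. By Efroymson's theorem \cite[Theorem 8.8.4]{BCR}, there is a smooth semialgebraic function $\tilde\varphi$ with $|\tilde\varphi-\varphi|\le1$. All its derivatives have polynomial growth. We put $\D_\varphi=e^{\tilde\varphi}\Sch'(\C^n)$. This space does not depend on $\tilde\varphi$, it increases with $\varphi$, and it is stable under $z_j$, $\partial_j$ and $\bar\partial_j$.

\begin{lema}\label{dolbeault}
If $\varphi$ is also plurisubharmonic, the $\bar\partial$-complex of $(0,q)$-forms with coefficients in $\D_\varphi$ is a resolution of $\Ol_\varphi$.
\end{lema}

\begin{proof}
Conjugation by $e^{\tilde\varphi}$ turns $\bar\partial$ into $D=\bar\partial+\theta$, acting on tempered forms, where $\theta=\bar\partial\tilde\varphi\wedge$. Let $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$, a multiple of the Laplacian, and let $J=\bar\partial^*(1+\Box)^{-1}$. The operator
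\[
S=I-DJ-JD=(1+\Box)^{-1}-\theta J-J\theta
\]
commutes with $D$ and maps $\bigcup_N\jb z^NH^s$ into $\bigcup_N\jb z^NH^{s+1}$. A closed form $u$ is cohomologous to $S^ju$, and equal to it in degree zero. For large $j$ the form $S^ju$ is continuous and has polynomial growth. This proves the assertion in degree zero. In positive degree we solve the equation by H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}, with the plurisubharmonic weight $2\varphi+N\log\jb z$.
\end{proof}

\section{Constructible sheaves and slopes}\label{sheaves}

In this section \emph{definable} means globally subanalytic, and \emph{constructible} refers to a finite definable partition. We use cell decomposition, the Puiseux expansion at infinity of definable functions of one variable \cite{DM}, and the fact that direct images with proper supports under definable maps preserve constructibility \cite[Chapter VIII]{KS1}. For a locally closed set $Z$, we write $\C_Z$ for the constant sheaf on $Z$ extended by zero.

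The following theorem collects what we need from \cite[Theorems 9.3.2, 9.3.3 and 9.4.8, and Sections 4.7 and 4.8]{DK}. We keep the notation of that paper for enhanced ind-sheaves, which will be used only to obtain Proposition~\ref{formula}. In particular, $\ct$ is convolution in the additional real variable $t$. We write $\mathrm D$ for Verdier duality and $\iota(x,t)=(x,-t)$.

\begin{theo}[D'Agnolo--Kashiwara]\label{DK}
Let $X$ be a compact complex manifold of dimension $n$, and let $\M$ be a bounded complex of $\D_X$-modules with holonomic cohomology. There is a bounded complex of sheaves $\F$ on $X\times\R$, which is the restriction of an $\R$-constructible complex on $X\times\mathbb P^1(\R)$, such that
\[
\mathcal{DR}^\E(\M)\simeq\C^\E\ct\F,\qquad \mathcal Sol^\E(\M)\simeq\C^\E\ct\iota^{-1}\mathrm D\F[-n].
\]
The functor $\mathcal{DR}^\E$ takes external products to external convolution products. Moreover, for bounded complexes of sheaves $\F_1,\F_2$ on $X\times\R$,
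\[
\Hom_\E(\F_1,\C^\E\ct\F_2)\simeq\varinjlim_{a\to+\infty}\Hom_\E(\C_{\{t\ge-a\}}\ct\F_1,\F_2).
\]
\end{theo}

\begin{prop}\label{formula}
For every holonomic complex $\bP$ on $\C^d$ there is a bounded constructible complex $\F=\F_{\bP}$ on $\C^d\times\R$ with the following properties. If $\varphi$ is continuous, semialgebraic and plurisubharmonic on $\C^d$, then
\begin{equation}\label{one}
H^k(\bP,\Ol_\varphi)\simeq\varinjlim_{a\to+\infty}H_c^{d-k}\big(\{t\le\varphi(z)+a\};\F\big)^*.
\end{equation}
If $\bP'$ is another holonomic complex and $\varphi$ is such a function on $\C^{2d}$, then
\begin{equation}\label{two}
H^k(\bP\boxtimes\bP',\Ol_\varphi)\simeq\varinjlim_{a\to+\infty}H_c^{2d-k}\big(\{t+t'\le\varphi(z,w)+a\};\F_{\bP}\boxtimes\F_{\bP'}\big)^*.
\end{equation}
For $\varphi_0\le\varphi_1$, the inclusion $\Ol_{\varphi_0}\subset\Ol_{\varphi_1}$ corresponds to the dual of the restriction map.
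\end{prop}

\begin{proof}
Let $X=\mathbb P^d(\C)$ and $H=X\setminus\C^d$. Replacing $\A$ by $\D_X(*H)$ in the complex of free modules defined by $\bP$, we obtain a complex $\M$ with holonomic cohomology. Let $\F$ be the restriction to $\C^d\times\R$ of the complex of Theorem~\ref{DK}. We put
\[
Z=\{z\in\C^d,\ t\ge-\tilde\varphi(z)\},\qquad U=\{z\in\C^d,\ t<-\tilde\varphi(z)\},
\]
and compute $\Hom_\E(\C_Z,\mathcal Sol^\E(\M)[k])$ in two ways.

The first computation is that of \cite[Section 6.2]{KS2}. By definition $\mathcal Sol^\E(\M)=R\mathcal Hom_{\D_X}(\M,\Ol^\E)$. Here $\Ol^\E$ is the Dolbeault complex of $\mathcal Db^\E$, which is represented by the operator $\partial_t-1$ on tempered distributions, in degrees $-1$ and $0$. This operator is bijective on $\Sch'(\C^d\times\R)$, and therefore surjective on the tempered distributions on $U$. The change of variables $t\mapsto t+\tilde\varphi(z)$ shows that its kernel on $U$ is $\{e^tv(z):v\in\D_\varphi\}$. The same holds locally on $X$. From the exact sequence $0\to\C_U\to\C_{\C^d\times\R}\to\C_Z\to0$ we see that $\mathcal Hom^\E(\C_Z,\mathcal Db^\E)$ is a fine sheaf of $\D_X(*H)$-modules, with global sections $\D_\varphi$. So our group is the $k$-th cohomology of $\bP$ acting on the $\bar\partial$-complex of $\D_\varphi$. By Lemma~\ref{dolbeault}, it is $H^k(\bP,\Ol_\varphi)$.

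For the second computation we use Theorem~\ref{DK}. An epigraph sheaf is invariant under convolution with $\C_{\{t\ge0\}}$, so enhanced morphisms from it are morphisms in the usual derived category \cite[Section 4.4]{DK}. After applying $\iota$, our group becomes
\[
\varinjlim_a\Hom\big(\C_{\{t\le\tilde\varphi+a\}},\mathrm D\F[k-d]\big)=\varinjlim_aH_c^{d-k}\big(\{t\le\tilde\varphi+a\};\F\big)^*.
\]
In the limit we may replace $\tilde\varphi$ by $\varphi$. This proves \eqref{one}, and every step is natural in $\varphi$.

For \eqref{two} we argue in the same way on $X\times X$. By Theorem~\ref{DK}, the complex attached to $\bP\boxtimes\bP'$ can be taken to be the direct image with proper supports of $\F_{\bP}\boxtimes\F_{\bP'}$ under $(z,t,w,t')\mapsto(z,w,t+t')$.
\end{proof}

The limit in \eqref{one} is attained for all large $a$. Indeed, the direct image of $\F$ with proper supports under $t-\varphi(z)$ is locally constant on a half-line $]a_0,\infty[$, and a half-open interval has no cohomology with compact supports.

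We now keep only the radial variable. Consider the proper map
\[
p:\C^d\times\R\to[1,\infty[\times\R,\qquad p(z,t)=(\jb z,t-\Phi(z)),
\]
and the constructible complex $\G=Rp_!\F$. There are $r_0>1$ and definable $C^1$ functions $g_1<\dots<g_\ell$ on $[r_0,\infty[$ such that, over $[r_0,\infty[$, the cohomology sheaves of $\G$ are constant on each graph and on each of the complementary bands. If $g_i$ is unbounded, then
\begin{equation}\label{puiseux}
g_i(r)\sim c_ir^{s_i},\qquad g_i'(r)\sim c_is_ir^{s_i-1}\qquad(r\to\infty),
\end{equation}
with $c_i\ne0$ and $s_i>0$ rational. We put $\tilde g_i=g_i$ in this case, and $\tilde g_i=0$ if $g_i$ is bounded. We fix all these choices for $\bP$ and for $\bP^t$.

\begin{defin}
The slopes of $\bP$ are the exponents $s_i<2$ that appear in \eqref{puiseux} for $\bP$ or for $\bP^t$. We denote them by $\sigma_1<\dots<\sigma_m$, and we put $\sigma_0=0$ and $\sigma_{m+1}=2$. The slopes of a holonomic system are those of a fixed resolution.
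\end{defin}

We do not require this finite set to be minimal. The next result is an elementary form of the microlocal Morse lemma of \cite{KS1}. It is essential that nothing is assumed about the slopes of the second factor.

\begin{prop}\label{invariance}
Let $\bP$ and $\bP'$ be holonomic complexes. Let $\psi_0\le\psi_1$ be continuous semialgebraic functions on $[1,\infty[\times\C^d$ such that the functions $\varphi_\nu(z,w)=\Phi(z)+\psi_\nu(\jb z,w)$, $\nu=0,1$, are plurisubharmonic. Assume that for some $r_1\ge r_0$ the difference $\psi_1-\psi_0$ is bounded on $[1,r_1]\times\C^d$, and that each index $i$ satisfies one of these conditions:
\begin{itemize}
\item[$(\uparrow)$] for both $\nu$ and all $w$, the function $\tilde g_i-\psi_\nu(\cdot,w)$ is nondecreasing on $[r_1,\infty[$ and tends to $+\infty$;
\item[$(\downarrow)$] for both $\nu$ and all $w$, this function is nonincreasing on $[r_1,\infty[$.
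\end{itemize}
Then the maps $H^k(\bP\boxtimes\bP',\Ol_{\varphi_0})\to H^k(\bP\boxtimes\bP',\Ol_{\varphi_1})$ are bijective. The same holds for $\bP$ alone, without the variable $w$.
\end{prop}

\begin{proof}
For a bounded complex of sheaves $\mathcal K$ on $[1,\infty[\times\R$ we set
\[
T^j_\nu(\mathcal K)=\varinjlim_aH_c^j\big(\{(r,t,w,t'):t+t'\le\psi_\nu(r,w)+a\};\mathcal K\boxtimes\F_{\bP'}\big)^*.
\]
By \eqref{two} and base change, we must show that $T^j_0(\G)\to T^j_1(\G)$ is bijective for all $j$. Let $\mathcal T$ be the class of complexes with this property. By the five lemma, if two terms of a distinguished triangle belong to $\mathcal T$, so does the third. We exhibit three kinds of objects of $\mathcal T$.

First, $\mathcal T$ contains every complex supported in $\{r\le r_1\}$, because there $\psi_1\le\psi_0+C$ and the two inductive systems are cofinal in each other.

Second, let $V$ be one of the bands $\{r>r_1,\ g_i(r)<t\le g_{i+1}(r)\}$, including the two unbounded ones $\{t\le g_1\}$ and $\{t>g_\ell\}$ over $r>r_1$. We compute the cohomology for $\mathcal K=\C_V$ by the projection that forgets $t$. Each fibre is empty, a half-open interval or a closed half-line, and the coefficients are constant along it. Such sets have no cohomology with compact supports. Hence $T^j_\nu(\C_V)=0$.

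Third, let $\Gamma$ be the graph of $g_i$ over $]r_1,\infty[$ in case $(\uparrow)$, and over $[r_1,\infty[$ in case $(\downarrow)$. Then $T^j_\nu(\C_\Gamma)$ is computed on the sets
\[
\{(r,w,t'):g_i(r)-\psi_\nu(r,w)\le a-t'\}.
\]
Since $g_i-\tilde g_i$ is bounded, we can replace $g_i$ by $\tilde g_i$ without changing the limit. Now we use the projection that forgets $r$. A nonempty fibre has the form $]r_1,\rho]$ in case $(\uparrow)$ and $[\rho,\infty[$ in case $(\downarrow)$. Again $T^j_\nu(\C_\Gamma)=0$.

It follows that the constant sheaves on all the graphs and all the open bands over $]r_1,\infty[$ belong to $\mathcal T$. The complex $\G$ is obtained by finitely many extensions from shifts of these sheaves and a complex supported in $\{r\le r_1\}$. So $\G\in\mathcal T$. The proof without $w$ and $t'$ is identical.
\end{proof}

\section{Construction of parametrices}\label{parametrices}

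An entire function $K(z,w)$ with suitable growth defines the operator $KF(z)=\langle K(z,\cdot),F\rangle$. The identity has kernel $e^{z\cdot w}$. For $Q\in\A$, the kernel of $QK$ is obtained by applying $Q$ in the variable $z$, and that of $KQ$ by applying $Q^t$ in the variable $w$. We use these rules as the definition of $QK$ and $KQ$ for arbitrary entire kernels.

We fix a nonincreasing semialgebraic $C^2$ function $\chi$ with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty[$. The next result is the key to the paper.

\begin{theo}\label{kernel}
Let $\bP$ be a holonomic complex, and let $\sigma=\sigma_j$ and $\tau=\sigma_{j+1}$ for some $0\le j\le m$. There are matrices of entire functions $K_k$ and $R_k$, of sizes $n_{k-1}\times n_k$ and $n_k\times n_k$, such that
\begin{equation}\label{homotopy}
e^{z\cdot w}I=P_{k-1}K_k+K_{k+1}P_k+R_k,\qquad P_kR_k=R_{k+1}P_k,
\end{equation}
and, for some constants $B,b,C,N>0$,
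\begin{align}
|K_k(z,w)|&\le C\jb z^N\jb w^N\exp\Big(\Phi(z)+\Phi(w)+B\jb z^\sigma-b\jb w^\tau\chi\big(\tfrac{\jb z}{\jb w}\big)\Big),\label{estK}\\
|R_k(z,w)|&\le C\jb z^N\jb w^N\exp\big(\Phi(z)+\Phi(w)+B\jb z^\sigma-b\jb w^\tau\big).\label{estR}
\end{align}
\end{theo}

\begin{proof}
We consider
\[
\psi_0(r,w)=\Phi(w)+Br^\sigma-b\jb w^\tau,\qquad
\psi_1(r,w)=\Phi(w)+Br^\sigma-b\jb w^\tau\chi\big(r/\jb w\big),
\]
and the functions $\varphi_0,\varphi_1$ of Proposition~\ref{invariance}. They are semialgebraic, since $\sigma$ and $\tau$ are rational. The function $\jb z^\sigma$ is plurisubharmonic. Since $\tau\le2$, the functions $\jb w^\tau$ and $\jb w^\tau\chi(\jb z/\jb w)$ have bounded second derivatives. Hence $\varphi_0$ and $\varphi_1$ are plurisubharmonic if $b$ is small. Moreover, $\psi_1-\psi_0$ is nonnegative and vanishes for $\jb w\ge4r$, so it is bounded when $r$ is bounded.

On the support of $\chi'(r/\jb w)$ we have $2r\le\jb w\le4r$. Therefore, for $\nu=0,1$ and all $w$,
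\[
B\sigma r^{\sigma-1}\le\partial_r\psi_\nu(r,w)\le B\sigma r^{\sigma-1}+4b\|\chi'\|_\infty r^{\tau-1}.
\]
Each exponent in \eqref{puiseux} satisfies $s_i\le\sigma$ or $s_i\ge\tau$. We take $B\ge2|c_i|$ for all $i$, and $b$ so small that $16\,b\|\chi'\|_\infty\le|c_i|s_i$ for all $i$. Then, for $r_1$ large, condition $(\uparrow)$ holds when $s_i\ge\tau$ and $c_i>0$. Condition $(\downarrow)$ holds in all the other cases, including $\tilde g_i=0$. So Proposition~\ref{invariance} applies with $\bP'=\bP^t$.

Up to the usual signs, $\bP\boxtimes\bP^t$ is the following complex. Its elements of degree $q$ are the families $Y=(Y_k)$ of matrices of kernels of size $n_{k+q}\times n_k$, and its differential is $Y\mapsto\bP Y-(-1)^qY\bP$. The family $e^{z\cdot w}I$ is a cocycle of degree zero. If $\chi(\jb z/\jb w)\neq0$, then $|z-\bar w|\ge\jb w-\jb z\ge\jb w/2$. By \eqref{gauss}, we have $e^{z\cdot w}\in\Ol_{\varphi_1}$ as soon as $b\le1/8$.

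Since $H^0(\bP\boxtimes\bP^t,\Ol_{\varphi_0})\to H^0(\bP\boxtimes\bP^t,\Ol_{\varphi_1})$ is surjective, this cocycle is the sum of a cocycle $R$ with entries in $\Ol_{\varphi_0}$ and the coboundary of a family $K$ of degree $-1$ with entries in $\Ol_{\varphi_1}$. This is the assertion.
\end{proof}

\begin{defin}
A weight $\omega$ lies in the range $[\sigma,\tau[$ if $\omega_\sigma(t)=O(\omega(t))$ and $\omega(t)=o(t^\tau)$ as $t\to\infty$. It is admissible for $\bP$ if it lies in one of the ranges $[\sigma_j,\sigma_{j+1}[$.
\end{defin}

For instance, weights equivalent to $t^s(\log t)^a$ are admissible for every $\bP$. So is every weight that is $o(t^\varepsilon)$ for all $\varepsilon>0$.

\begin{lema}\label{mapping}
Let $K$ and $R$ be entire kernels that satisfy \eqref{estK} and \eqref{estR}, and let $\omega$ lie in the range $[\sigma,\tau[$.
\begin{enumerate}
\item[a)] $K$ is continuous on $\Sch'_\omega$, and $K^t$ is continuous on $\Sch_\omega$.
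\item[b)] $R$ maps $\Sch'_\omega$ continuously into a Banach space contained in $\Sch'_{\omega_\sigma}$.
\item[c)] $R^t$ maps $\Sch_{\omega_\sigma}$ continuously into the Banach space of entire functions with $|F|\le Ce^{\Phi-b\jb\cdot^\tau/2}$, which is contained in $\Sch_\omega$.
\end{enumerate}
In particular, $R$ is compact on $\Sch'_\omega$ and $R^t$ is compact on $\Sch_\omega$.
\end{lema}

\begin{proof}
For fixed $z$, both kernels belong to $\Sch_\omega$ as functions of $w$, because $\omega(t)=o(t^\tau)$. For $\lambda>0$,
\[
|KF(z)|e^{-\Phi(z)}\le C\|F\|_{-\lambda}\jb z^Ne^{B\jb z^\sigma}\int\jb w^Ne^{\lambda\omega(w)-b\jb w^\tau\chi(\jb z/\jb w)}\,dw .
\]
The integral over $\jb w\ge4\jb z$ is bounded by a constant that depends on $\lambda$. The rest is at most $C\jb z^{N+2d}e^{\lambda\omega(4\jb z)}$. By $(\alpha)$ and $\omega_\sigma=O(\omega)$, we get $\|KF\|_{-\lambda'}\le C_\lambda\|F\|_{-\lambda}$ for some $\lambda'$. This proves the first part of a), and the second follows by transposition. In the same way,
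\[
|RF(z)|\le C_\lambda\|F\|_{-\lambda}\jb z^Ne^{\Phi(z)+B\jb z^\sigma},
\]
which is b). For c), we integrate \eqref{estR} in $z$. The function $\jb z^Ne^{B\jb z^\sigma-\lambda\omega_\sigma(z)}$ is integrable for one large $\lambda$, so
\[
|R^tF(w)|\le C\jb w^Ne^{\Phi(w)-b\jb w^\tau}\sup|F|e^{-\Phi+\lambda\omega_\sigma}.
\]
Finally, an operator on $\Sch_\omega$ or $\Sch'_\omega$ that factors through a Banach space is compact.
\end{proof}

\begin{theo}\label{main}
Let $\bP$ be a holonomic complex, and let $\omega$ be a weight in the range $[\sigma,\tau[\,=[\sigma_j,\sigma_{j+1}[$.
\begin{enumerate}
\item[a)] Let $E=\Sch_\omega$ or $E=\Sch'_\omega$. There are continuous operators $Q_k:E^{n_k}\to E^{n_{k-1}}$ and continuous projections $\Pi_k$ of finite rank on $E^{n_k}$ such that
\begin{equation}\label{split}
P_{k-1}Q_k+Q_{k+1}P_k=I-\Pi_k,\qquad P_k\Pi_k=0,\qquad\Pi_kP_{k-1}=0.
\end{equation}
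In particular, $H^k(\bP,E)$ is finite dimensional, and every $P_k$ has closed complemented range.
\item[b)] The inclusions of spaces induce isomorphisms
\[
H^k(\bP,\Sch_\omega)\to H^k(\bP,\Sch_{\omega_\sigma}),\qquad H^k(\bP,\Sch'_{\omega_\sigma})\to H^k(\bP,\Sch'_\omega).
\]
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem~\ref{kernel} and Lemma~\ref{mapping}, on the complex with coefficients in $\Sch'_\omega$ we have
\begin{equation}\label{operator}
I-R=\bP K+K\bP,\qquad R\bP=\bP R,
\end{equation}
with $K$ continuous and $R$ compact. We also apply Theorem~\ref{kernel} to $\bP^t$ and transpose the result. This gives operators $K'$ and $R'$ that satisfy \eqref{operator} with coefficients in $\Sch_\omega$, with $R'$ compact.

b) The same operators work for the weight $\omega_\sigma$, which also lies in $[\sigma,\tau[$. Since $R$ maps $\Sch'_\omega$ into $\Sch'_{\omega_\sigma}$, formula \eqref{operator} says that $R$ is a homotopy inverse of the inclusion $\Sch'_{\omega_\sigma}\subset\Sch'_\omega$. In the same way, $R'$ is a homotopy inverse of $\Sch_\omega\subset\Sch_{\omega_\sigma}$.

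a) We write $K,R$ for the operators that act on $E$. By the Riesz theory in locally convex spaces \cite[Chapter VIII]{RR}, for a large integer $q$ there are topological direct sums $E^{n_k}=N_k\oplus E_k$. Here $N_k=\ker(I-R_k)^q$ is finite dimensional, $E_k$ is the range of $(I-R_k)^q$, and $I-R_k$ is an automorphism of $E_k$. Both families are subcomplexes, so the projection $\pi$ onto $(E_k)$ commutes with $\bP$. On $(E_k)$ we put $Q=(I-R)^{-1}\pi K$ and $\Pi=0$. Then \eqref{split} follows from \eqref{operator}. On the finite dimensional complex $(N_k)$, operators $Q$ and $\Pi$ exist by linear algebra.

Finally, \eqref{split} shows that the range of $\Pi_k$ is isomorphic to $H^k(\bP,E)$, and that $P_kQ_{k+1}$ is a projection onto the range of $P_k$.
\end{proof}

Now we compute these groups. For a rational $s\in\,]\sigma,\tau[$ and $a\in\R$, we set
\[
\Ol_s^\pm=\Ol_{\Phi\pm\jb\cdot^s/4},\qquad Z_a^\pm=\big\{(z,t):t\le\Phi(z)\pm\jb z^s/4+a\big\}.
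\]

\begin{prop}\label{compute}
The inclusions $\Ol_s^-\subset\Sch_{\omega_\sigma}$ and $\Sch'_{\omega_\sigma}\subset\Ol_s^+$ induce isomorphisms in the cohomology of $\bP$. Hence, for $\omega$ in the range $[\sigma,\tau[$ and all large $a$,
\[
H^k(\bP,\Sch_\omega)\simeq H_c^{d-k}(Z_a^-;\F_{\bP})^*,\qquad H^k(\bP,\Sch'_\omega)\simeq H_c^{d-k}(Z_a^+;\F_{\bP})^*.
\]
\end{prop}

\begin{proof}
The functions $\Phi\pm\jb\cdot^s/4$ are plurisubharmonic. We take a rational $s'\in\,]s,\tau[$ and consider the chains
\[
\Sch'_{\omega_\sigma}\subset\Ol_s^+\subset\Sch'_{\omega_s}\subset\Ol_{s'}^+,\qquad
\Ol_{s'}^-\subset\Sch_{\omega_s}\subset\Ol_s^-\subset\Sch_{\omega_\sigma}.
\]
Proposition~\ref{invariance} applies to the pair $r^s/4\le r^{s'}/4$, with $(\uparrow)$ when $s_i\ge\tau$ and $c_i>0$, and $(\downarrow)$ otherwise. It also applies to $-r^{s'}/4\le-r^s/4$, with $(\downarrow)$ when $s_i\ge\tau$ and $c_i<0$, and $(\uparrow)$ otherwise. Together with Theorem~\ref{main}\,b), this shows that in each chain the composition of any two consecutive inclusions is an isomorphism in cohomology. Then the middle map is injective and surjective, so all three maps are isomorphisms. The formulas follow from \eqref{one}.
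\end{proof}

\section{Global regularity and decay of solutions}\label{regularity}

\subsection{Regularity and left parametrices}

Theorem~\ref{main} gives one parametrix in $\Sch_\omega$ and another in $\Sch'_\omega$. The following lemma allows us to glue them.

\begin{lema}\label{gluing}
Every continuous operator $\Lambda:\Sch_\omega\to\Sch'_\omega$ is a sum $\Lambda^++\Lambda^-$, where $\Lambda^+$ extends continuously to $\Sch'_\omega$ and $\Lambda^-$ is continuous from $\Sch_\omega$ to $\Sch_\omega$.
\end{lema}

\begin{proof}
The bilinear form $\langle\Lambda F,G\rangle$ is separately continuous on a product of Fr\'echet spaces, hence continuous. By \eqref{subadd} and \eqref{gauss}, the kernel $\Lambda(z,w)=\langle\Lambda e_w,e_z\rangle$ satisfies
\[
|\Lambda(z,w)|\le Ce^{\Phi(z)+\Phi(w)+\kappa\omega(z)+\kappa\omega(w)}
\]
for some $\kappa>0$, and $\Lambda F(z)=\int\Lambda(z,w)F(\bar w)\,d\mu(w)$. Let $h^+(z)$ and $h^-(z)$ be the parts of this integral over $|w|\le|z|$ and $|w|>|z|$. We fix $\kappa'>0$ with $e^{-\kappa'\omega}$ integrable. Since $\omega$ is increasing, for $\lambda>0$ we have
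\[
\|h^+\|_{-\lambda-2\kappa-\kappa'}\le C\|F\|_{-\lambda},\qquad\|h^-\|_\lambda\le C\|F\|_{\lambda+2\kappa+\kappa'}.
\]
By Lemma~\ref{bargmann}, we can take $\Lambda^\pm F=\mathcal Ph^\pm$.
\end{proof}

\begin{theo}\label{regular}
Let $P$ be a holonomic system with resolution $\bP$. Let $\omega$ be a weight in the range $[\sigma,\tau[\,=[\sigma_j,\sigma_{j+1}[$, and let $s\in\,]\sigma,\tau[$ be rational. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $P$ is $\omega$-regular;
\item[(2)] $P$ has a left parametrix in $\Sch_\omega$, whose remainder can be chosen of finite rank;
\item[(3)] $P$ is $\omega_\sigma$-regular;
\item[(4)] for all large $a$,
\[
H_c^d\Big(\big\{(z,t):-\jb z^s/4<t-\Phi(z)-a\le\jb z^s/4\big\};\F_{\bP}\Big)=0.
\]
\end{enumerate}
\end{theo}

\begin{proof}
Let $E\subset E'$ be $\A$-modules. The property that $u\in(E')^{n_0}$ and $Pu\in E^{n_1}$ imply $u\in E^{n_0}$ means $H^0(\bP,E'/E)=0$. This holds if and only if the map $H^k(\bP,E)\to H^k(\bP,E')$ is surjective for $k=0$ and injective for $k=1$. By Theorem~\ref{main} and Proposition~\ref{compute}, these maps are the same for the three pairs
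\[
\Sch_\omega\subset\Sch'_\omega,\qquad\Sch_{\omega_\sigma}\subset\Sch'_{\omega_\sigma},\qquad\Ol_s^-\subset\Ol_s^+ .
\]
Hence (1) and (3) are equivalent. For the last pair, the condition says that the restriction $H_c^q(Z_a^+;\F_{\bP})\to H_c^q(Z_a^-;\F_{\bP})$ is injective for $q=d$ and surjective for $q=d-1$. By the long exact sequence, this is (4), since the set in (4) is $Z_a^+\setminus Z_a^-$.

Clearly (2) implies (1). We assume (1) and prove (2). We mark with $+$ and $-$ the operators of Theorem~\ref{main}\,a) for $\Sch'_\omega$ and $\Sch_\omega$, respectively. By (1), both $\Pi_0^+$ and $\Pi_0^-$ project onto the same finite dimensional space $\ker P\subset\Sch_\omega^{n_0}$. So $\Pi_0^+$ is $\omega$-regularizing, and the operators
\[
T^+=Q_1^+,\qquad T^-=(I-\Pi_0^+)Q_1^-
\]
satisfy $T^\pm P=I-\Pi_0^+$, on $(\Sch'_\omega)^{n_0}$ and $\Sch_\omega^{n_0}$ respectively. Their difference $\Delta=T^+-T^-$ maps $\Sch_\omega^{n_1}$ into $(\Sch'_\omega)^{n_0}$, and $\Delta P=0$.

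Let $V$ be the range of $\Pi_1^-$. By (1) and $\Pi_1^-P=0$, the space $V$ meets the closed subspace $P(\Sch'_\omega)^{n_0}$ only at zero. By the Hahn--Banach theorem there is a continuous projection $\Pi$ of $(\Sch'_\omega)^{n_1}$ onto $V$ with $\Pi P=0$. On $\Sch_\omega^{n_1}$ we have
\[
I=PQ_1^-+Q_2^-P_1+\Pi_1^-.
\]
Applying $\Pi$ gives $\Pi_1^-=\Pi-\Pi Q_2^-P_1$. Applying $\Delta$ then gives
\[
\Delta=\Lambda P_1+\Delta\Pi,\qquad\mbox{where}\quad\Lambda=\Delta(I-\Pi)Q_2^- .
\]
The operator $\Delta\Pi$ has finite rank and is continuous on $(\Sch'_\omega)^{n_1}$. We split the entries of $\Lambda$ by Lemma~\ref{gluing} and define
\[
T=T^+-\Delta\Pi-\Lambda^+P_1.
\]
This operator is continuous on ultradistributions. On $\Sch_\omega^{n_1}$ it equals $T^-+\Lambda^-P_1$, so it is continuous into $\Sch_\omega^{n_0}$. Finally $TP=I-\Pi_0^+$, because $\Pi P=0$ and $P_1P=0$.
\end{proof}

\begin{cor}\label{small}
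Let $P$ be a holonomic system. There is $\varepsilon>0$ such that, for every weight with $\omega(t)=o(t^\varepsilon)$, the system is $\omega$-regular if and only if it is globally regular in $\Sch$. The set of $s\in[0,2[$ for which $P$ is $\omega_s$-regular is a finite union of intervals $[\sigma,\tau[$ with rational endpoints.
\end{cor}

In particular, for the weights $\log^s(1+t)$, $s>1$, the two notions of regularity agree for all holonomic systems.

\subsection{Holonomic functions}

\begin{theo}\label{decay}
\begin{enumerate}
\item[a)] Let $u\in\Sch(\R^d)$ be holonomic, $u\neq0$. There is a rational number $\tau\in\,]0,2]$ such that
\begin{equation}\label{GS}
\sup_{x\in\R^d}\big(|u(x)|+|\widehat u(x)|\big)e^{c|x|^\tau}
\end{equation}
is finite for small $c>0$ and infinite for large $c$.
\item[b)] If $\omega(t)=o(t^\varepsilon)$ for all $\varepsilon>0$, then every holonomic element of $\Sch'_\omega$ is a tempered distribution.
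\end{enumerate}
\end{theo}

\begin{proof}
Let $P$ be a column of generators of the left ideal that annihilates $u$. It is a holonomic system. Part b) is the case $k=j=0$ of Theorem~\ref{main}\,b).

For a), let $j\le m$ be the largest index with $u\in\Sch_{\omega_{\sigma_j}}$, and let $\tau=\sigma_{j+1}$. With the operators of the proof of Theorem~\ref{main}, we have $u=K'Pu+R'u=R'u$. By Lemma~\ref{mapping}\,c),
\[
|\B u(z)|\le Ce^{\Phi(z)-b\jb z^\tau/2}.
\]
The inversion formula in the proof of Lemma~\ref{bargmann} shows that \eqref{GS} is finite for small $c$. Suppose that it is finite for all $c$. If $\tau<2$, the same proof gives $u\in\Sch_{\omega_\tau}$, against the choice of $j$. If $\tau=2$, Hardy's uncertainty principle gives $u=0$.
\end{proof}

\subsection{The necessity of holonomicity}

The group $Sp(2d,\C)$ acts linearly on the generators $z_j,\partial_j$, and hence on $\A$ by automorphisms. We denote by $P^g$ the image of a system $P$ under $g$. Its Weyl symbol is that of $P$ composed with a complex linear symplectic map.

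\begin{theo}\label{converse}
For a system $P$, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $P$ is holonomic;
\item[(2)] for every $g\in Sp(2d,\C)$, the operator $P^g:\Sch^{n_0}\to\Sch^{n_1}$ has a continuous left inverse modulo operators of finite rank;
\item[(3)] for every $g\in Sp(2d,\C)$, the solutions of $P^gu=0$ in $\bigcap_\omega\Sch_\omega^{n_0}$ form a finite dimensional space.
\end{enumerate}
\end{theo}

\begin{proof}
Holonomicity is invariant under $g$, so (1) implies (2) by Theorem~\ref{main}. Clearly (2) implies (3). Assume that $M=M_P$ has dimension $d+k$ with $k\ge1$. We show that (3) fails.

\emph{First step: a finite projection.} The group $Sp(2d,\C)$ is transitive on $\mathbb P^{2d-1}(\C)$. Hence, after a generic symplectic change, the characteristic variety meets the $(d-k)$-dimensional space $\{z=0,\ \zeta_1=\dots=\zeta_k=0\}$ only at the origin. Let $\A'=\C[z,\partial_1,\dots,\partial_k]$. Then $\operatorname{gr}M$ is finitely generated over $\operatorname{gr}\A'$. We choose $v_1,\dots,v_p\in M$, of degrees $\delta_i\ge0$, whose symbols generate it, and we include among them the $n_0$ standard generators of $M$. For $l>k$ we can write
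\begin{equation}\label{relations}
\partial_lv_i=\sum_ja_{lij}v_j,\qquad a_{lij}\in\A',\qquad\deg a_{lij}\le\delta_i+1-\delta_j.
\end{equation}
The Noetherian domain $\A'$ has dimension $d+k$, and its finitely generated torsion modules have smaller dimension. So $M$ is not a torsion $\A'$-module, and there is an $\A'$-linear map $\eta:M\to\A'$ with $\eta(v_*)\ne0$ for some $v_*\in M$.

\emph{Second step: formal solutions.} We write $z=(z',z'')\in\C^k\times\C^{d-k}$. We choose $y=(0,y'')$ so that $\eta(v_*)$ remains a nonzero operator in $z'$ when $z''=y''$. For a polynomial $f(z')$ and $v\in M$ we define
\[
\ell_f(v)=(\eta(v)f)(y),\qquad U_f(v)=\sum_\alpha\ell_f(\partial^\alpha v)\frac{(z-y)^\alpha}{\alpha!}.
\]
Since $\ell_f$ vanishes on each $(z_j-y_j)M$, the map $U_f:M\to\C[[z-y]]$ is $\A$-linear. Its values on the standard generators form a formal solution of $Pu=0$, and they determine $U_f$. On $z''=y''$ we have $U_f(v_*)=\eta(v_*)f$. A nonzero differential operator has infinite rank on polynomials, so these solutions span a space of infinite dimension.

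\emph{Third step: growth.} For $b=\sum b_{\beta\gamma}z^\beta\partial^\gamma$ and $N\ge1$, let $|b|_N=\sum|b_{\beta\gamma}|N^{(|\beta|+|\gamma|)/2}$. If $\deg b\le cN$, then multiplying $b$ by a generator on either side, or taking its commutator with $\partial_l$, increases $|b|_N$ by a factor of at most $(1+c)\sqrt N$. From \eqref{relations} and induction on $|\alpha|\le N$, we obtain $\partial^\alpha v_i=\sum_jb_jv_j$ with $b_j\in\A'$ and
\[
\deg b_j\le|\alpha|+\delta_i-\delta_j,\qquad\sum_j|b_j|_NN^{\delta_j/2}\le(C_1\sqrt N)^{|\alpha|}N^{\delta_i/2}.
\]
Here $C_1$ depends only on \eqref{relations}. Since $\eta(v_j)f$ is a polynomial, we have $|\ell_f(b_jv_j)|\le C_f|b_j|_N$ whenever $N\ge|y|^2$. Taking $N=|\alpha|+\jb y^2$ and summing the series, we find that $U_f(v_i)$ is entire and
\[
|U_f(v_i)(z)|\le C'_fe^{C_2|z|^2},
\]
with $C_2$ independent of $f$.

Finally, the substitution $z\mapsto\varepsilon z$, $\partial\mapsto\varepsilon^{-1}\partial$ is symplectic. If $C_2\varepsilon^2\le1/4$, it takes all these solutions to functions bounded by $Ce^{|z|^2/4}$. By Lemma~\ref{bargmann} they belong to every $\Sch_\omega$, which contradicts (3).
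\end{proof}

\begin{exam}{\rm
(a) For any complex polynomial $f$ on $\R^d$, the twisted de Rham complex $u\mapsto du+df\wedge u$ is holonomic. Theorem~\ref{main} applies to it with no condition on the critical points of $f$ or on its behaviour at infinity. For a rational $0<\tau<1$, the function $e^{-\jb x^\tau}$ is holonomic and its Fourier transform decays exponentially. So every such $\tau$ occurs in Theorem~\ref{decay}.

\smallskip
(b) Let $q$ be a polynomial on $\C^d$, and consider the system $(\partial_j-\partial_jq)_{j\le d}$ on the Bargmann side. By \cite[Lemma 9.3.1]{DK} we can take $\F_{\bP}=\C_{\{t=\Re q\}}[d]$. Condition (4) of Theorem~\ref{regular} then says that, for large $a$, every connected component of $\{\Re q-\Phi>a-\jb z^s/4\}$ meets the set $\{\Re q-\Phi>a+\jb z^s/4\}$.

\smallskip
(c) Regularity can be gained when the weight grows. Any rational $\sigma\in\,]0,2[$ can be written as $2k/(n-2)$ with integers $k\ge1$ and $n>k+2$. For $d=2$, let $P$ be the column of the operators
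\[
P'=z_1^k\partial_2-nz_2^{n-1},\qquad P''=nz_1\partial_1+kz_2\partial_2-nz_1^2 .
\]
Their principal symbols for the order vanish together on a set of dimension two, so $P$ is holonomic. We claim that \emph{$P$ is $\omega$-regular if $t^\sigma=O(\omega(t))$, and is not $\omega$-regular if $\omega(t)=o(t^\sigma)$}. In particular, it is not regular in $\Sch$.

Assume that $t^\sigma=O(\omega(t))$, and let $F\in\Sch'_\omega$ with $G=P'F\in\Sch_\omega$. For $|z_1|\ge1$ we take a continuous path with $\zeta(t)^n=z_2^n+tz_1^k$ and $\zeta(0)=z_2$. By Young's inequality,
\[
\varrho^2:=\big||\zeta(t)|^2-|z_2|^2\big|\le|tz_1^k|^{2/n}\le t/4+C_0|z_1|^\sigma .
\]
Integrating the derivative of $e^{-t}F(z_1,\zeta(t))$, which tends to zero at infinity, we obtain
\[
F(z)=-z_1^{-k}\int_0^\infty e^{-t}G(z_1,\zeta(t))\zeta'(t)\,dt,\qquad|\zeta'(t)|\le|z_1|^{k/n}|t+z_2^nz_1^{-k}|^{\frac1n-1}.
\]
By \eqref{subadd} and $(\beta')$ we have $|G(z_1,\zeta(t))|\le C_\lambda e^{\Phi(z)-\lambda\omega(z)+\varrho^2}$. Hence $|F(z)|\le C_\lambda e^{\Phi(z)-\lambda\omega(z)+C_0|z_1|^\sigma}$ for every $\lambda$. The maximum principle extends this to $|z_1|<1$, and so $F\in\Sch_\omega$.

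For the second assertion, we observe that $P$ annihilates $e^q$, where $q=z_1^2/2+z_2^n/z_1^k$. Let $\theta$ be a smooth cutoff function with bounded derivatives, supported in
\[
\{|z_1|\ge1,\ |\Im z_1|\le\Re z_1,\ |z_2|^{n-2}\le|z_1|^k/4\},
\]
and equal to $1$ where $|z_1|\ge2$, $2|\Im z_1|\le\Re z_1$ and $|z_2|^{n-2}\le|z_1|^k/8$. On its support $\Re q-\Phi\le-(\Im z_1)^2-|z_2|^2/4$. So on the support of $d\theta$ we have $\Re q\le C+\varphi$, with $\varphi=\Phi-c\jb z^\sigma$ and $c>0$ small. H\"ormander's theorem gives $v$ with $\bar\partial v=\bar\partial(\theta e^q)$ and $\jb z^{-N}e^{-\varphi}v\in L^2$. By Lemma~\ref{dolbeault}, the entire function $F=\theta e^q-v$ belongs to $\Ol_\Phi=\Sch'$, and $PF\in\Ol_\varphi^2\subset\Sch_\omega^2$ if $\omega(t)=o(t^\sigma)$. But $e^{-\Phi}F\notin L^2$, because $|\theta e^{q-\Phi}|$ is bounded below on $\{\Re z_1\ge R,\ |\Im z_1|\le1,\ |z_2|\le1\}$ for large $R$. Hence $F\notin\Sch_\omega$.

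\smallskip
(d) Admissibility cannot be dropped in Theorem~\ref{main}. Let $P=d/dx-1$ on $\R$, and let $\omega$ be a weight that satisfies neither $t=O(\omega(t))$ nor $\omega(t)=o(t)$. The first fact and Lemma~\ref{bargmann} show that $e^{-x}\notin\Sch'_\omega$. So $P^t$ is injective on $\Sch'_\omega$, and $P$ has dense range in $\Sch_\omega$. The only solution in $\Sch$ of $Pu=e^{-x^2}$ is $u(x)=-e^x\int_x^\infty e^{-y-y^2}dy$, and the second fact shows that $u\notin\Sch_\omega$. Therefore the range is not closed.
}\end{exam}

\end{document}
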